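\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Taut SLE$_{8/3}$ curves and Zamolodchikov's polymer $S$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1991 Zamolodchikov predicted the scattering matrix of planar self-avoiding polymers. It has two non-zero amplitudes, and at angle $u$ their ratio is $\tan(u/2)$. We prove this ratio formula for SLE$_{8/3}$ curves weighted by their natural length, where the amplitudes appear as masses of intersecting pairs of taut curves. This confirms the prediction up to its scalar factor, and in particular gives the Yang--Baxter equation. The main step is to show that the entropic force between two touching curves turns through a right angle when the curves are reconnected.
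\end{abstract}

\maketitle

\section{Introduction and Results}

The self-avoiding walk is the basic model of a polymer chain. In the plane its critical scaling limit is expected to be SLE$_{8/3}$, see \cite{LSW2}, and the number of steps should become the natural length $L$ of \cite{LR}. Lowering the fugacity slightly corresponds to weighting the curve by $e^{-sL}$. This gives one of the massive SLEs discussed by Makarov and Smirnov \cite{MS}. Its correlation length is of order $s^{-3/4}$, and on larger scales the curve is taut.

Zamolodchikov \cite{Za} argued that this massive model is integrable and proposed its exact $S$-matrix. Two polymers cannot pass through each other, so a collision has two outcomes, the two planar pairings of the four ends. Assuming the Yang--Baxter equation, he found that at rapidity $\theta$ their amplitudes are in the ratio
\begin{equation}\label{zam}
\frac{\sinh(\theta/2)}{\sinh((i\pi-\theta)/2)}=\tan\frac u2,\qquad \theta=iu.
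\end{equation}
F.~Smirnov \cite{Sm} obtained the same matrix from the sine-Gordon model, and Saleur \cite{Sa} related it to a conjectural supersymmetry. It underlies the predictions of Fendley and Saleur \cite{FS} and of Cardy and Mussardo \cite{CM} for long polymers. As far as we know, \eqref{zam} has not been derived from a model of random curves. The closest rigorous results concern the critical model: the two-curve Green function of Zhan \cite{Zh2}, and the tail bounds for natural length of Holden and Yuan \cite{HY}.

In this paper we prove \eqref{zam} for SLE$_{8/3}$. Take four points in convex position whose diagonals meet at angle $u$, and join them by two independent weighted curves in either of the two planar ways. We show that, as $s\to\infty$, the masses of intersecting pairs for the two pairings have ratio tending to $\tan(u/2)$, see Theorem~\ref{main}. Up to sign, these masses are the connected four-point functions from which the amplitudes are read off. No integrability is assumed. Zamolodchikov also predicted the scalar factor common to both amplitudes. We do not determine it, and that part of his conjecture remains open.

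The proof is a balance of forces. Two curves that must avoid each other exert a force at their near-contacts. In Section~\ref{s:force} we express this force through an explicit martingale, and find that reconnecting the four arms at a contact multiplies it by $i$. One may view this as a probabilistic counterpart of Saleur's supersymmetry; a balance of stresses was also used by Kenyon and Winkler \cite{KW} for branched polymers. In Section~\ref{s:taut} we prove that taut curves are straight and carry a deterministic tension. In the last section the restriction property equates the contact force with the resultant of the tensions, which is proportional to $\cos(u/2)$ for one pairing and to $\sin(u/2)$ for the other.

Throughout, SLE means chordal SLE$_{8/3}$. We use its restriction property \cite{LSW1} and reversibility \cite{Zh1} freely. We write $\ip ze=\Re(z\bar e)$, and $\mu[X;A]$ for the integral of $X$ over $A$.

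\section{Intersection Masses}

Fix $0<u<\pi$ and $r_1,\dots,r_4\in(0,1)$. Let $e_1=e^{-iu/2}$, $e_2=e^{iu/2}$, $e_3=-e_1$, $e_4=-e_2$, and set
\[
x_j=r_je_j,\qquad N_j=\{te_j:t\ge r_j\},\qquad D=\DD\setminus\bigcup_jN_j,\qquad \Lambda=\sum_jr_j .
\]
Thus the curves will be attached to the tips of four needles. Fix a conformal map $\psi:D\to\DD$, and let $\mu_{jk}$ be $|\psi(x_j)-\psi(x_k)|^{-5/4}$ times the law of SLE in $D$ from $x_j$ to $x_k$. The two pairings give two measures on pairs $(\gamma,\gamma')$,
\[
\mu^1=\mu_{12}\otimes\mu_{34},\qquad \mu^2=\mu_{23}\otimes\mu_{41}.
\]
A different choice of $\psi$ multiplies both by the same constant. Let $\ell_\gamma$ be the $4/3$-dimensional Minkowski content measure of $\gamma$, and let $L(\gamma)$ be its total mass. For $s\ge1$ put $\lambda=s^{3/4}$ and
\[
\Phi=e^{-s(L(\gamma)+L(\gamma'))},\qquad I_\alpha(s)=\mu^\alpha[\Phi;\,\gamma\cap\gamma'\ne\emptyset],\quad \alpha=1,2.
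\]

\begin{theorem}\label{main}
There is a universal constant $m\in(0,\infty)$ such that $I_\alpha(s)=e^{-(m\Lambda+o(1))\lambda}$ as $s\to\infty$, for $\alpha=1,2$. Moreover,
\[
\lim_{s\to\infty}\frac{I_1(s)}{I_2(s)}=\tan\frac u2 .
\]
\end{theorem}

\begin{remark}
The physical dictionary, which the proof does not use, is as follows. The connected four-point function for a pairing is the mass of disjoint pairs minus the mass of all pairs, that is, $-I_\alpha$. At large distances it should be the scattering amplitude at rapidity $iu$ times factors from the four legs. These factors do not depend on $\alpha$, so they cancel in the ratio.
\end{remark}

\begin{remark}
Let $U_1,U_2$ be Temperley--Lieb generators with loop weight zero, and put $R_j(u)=1+f(u)U_j$. The Yang--Baxter equation $R_1(u)R_2(u+v)R_1(v)=R_2(v)R_1(u+v)R_2(u)$ says that $f(u+v)(1-f(u)f(v))=f(u)+f(v)$. The limit in the theorem satisfies it.
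\end{remark}

We recall the facts about a single curve that we need. Let $\Omega$ be simply connected with unbounded complement, and let $\gamma$ be SLE in $\Omega$ from $x$ to $x'$. Let $S(y)$ be the sine of the argument of the image of $y$ under a conformal map $(\Omega,x,x')\to(\HH,0,\infty)$. We normalize the Poisson kernels so that
\begin{equation}\label{HS}
H_\Omega(x,x')S(y)^2=H_\Omega(y,x)H_\Omega(y,x').
\end{equation}
At rough boundary points only ratios of kernels, for domains that agree near the point, will matter.

\smallskip\noindent\emph{Change of domain and target} \cite{LSW1,SW}. Suppose that $(\Omega,x,x')$ and $(\tilde\Omega,x,\tilde x')$ agree near $x$. Let $\eta$ be the curve up to a stopping time, with tip $p$. On arcs contained in both domains,
\begin{equation}\label{RN}
\frac{d\PP}{d\tilde\PP}(\eta)=\left(\frac{H_{\Omega\setminus\eta}(p,x')}{H_\Omega(x,x')}\cdot\frac{H_{\tilde\Omega}(x,\tilde x')}{H_{\tilde\Omega\setminus\eta}(p,\tilde x')}\right)^{5/8}.
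\end{equation}

\smallskip\noindent\emph{Escape estimate.} If $x$ and $x'$ are joined by a crosscut lying in $B(z,r)$, then
\begin{equation}\label{escape}
\PP\{\gamma\not\subset B(z,R)\}\le Cr/R.
\end{equation}
This is \cite[Proposition 3.2 and Lemma 3.3]{FL} combined with the Beurling estimate.

\smallskip\noindent\emph{Natural length} \cite{LR,Zh3}. The measure $\ell_\gamma$ is conformally covariant with exponent $4/3$ and gives positive mass to every subarc. Its mean has density at most $C\dist(y,\partial\Omega)^{-2/3}S(y)^2$. If $B(y,2r)\subset\Omega$, then $\gamma$ meets $B(y,r)$ with probability at most $CS(y)^2$. Finally, the multi-point estimate of \cite{RZ} gives $\E[\ell_\gamma(B(w,\rho))^k]\le C_k\rho^{4k/3}$, locally uniformly in $w$. Hence, for every $K$,
\begin{equation}\label{moments}
\PP\{\ell_\gamma(B(w,\rho))>\rho\}\le C_K\rho^K .
\end{equation}

\section{The Contact Force}\label{s:force}

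Let $M^\alpha$ be the restriction of $\mu^\alpha$ to disjoint pairs, and let $M=M^1+M^2$. After normalization $M^\alpha$ is the law of a 2-SLE$_{8/3}$. We write $M^\alpha_\theta$ for the corresponding measure in $\DD$ with marked points $z_j=e^{i\theta_j}$, where $\theta_1<\dots<\theta_4<\theta_1+2\pi$, and $Z_\alpha(\theta)$ for its mass. With $z_{jk}=|z_j-z_k|$ we have
\[
Z_1=c\,(z_{12}z_{34})^{-5/4}\,y^{3/4}\,{}_2F_1(\tfrac32,-\tfrac12;3;y),\qquad y=\frac{z_{23}z_{14}}{z_{13}z_{24}},
\]
and $Z_2$ is obtained by a cyclic shift. Suppose that initial arcs, which we call \textbf{arms}, are explored from the four points. Then the $M^\alpha$-measure of the arms is $Z_\alpha$ of the remaining domain times a measure that does not depend on $\alpha$, and the rest is again a 2-SLE. See \cite{Du,KL} for these facts. In particular the normalized measure $M$ has the domain Markov property.

Let $\cE_w(\rho)$ be the event that both curves meet $B(w,\rho)$. Put
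\[
\omega=35/12,\qquad Y(\theta)=\prod_{j<k}z_{jk}^{3/4}.
\]
Zhan \cite[Theorem 1.1]{Zh2} proved that, in any domain, a 2-SLE$_{8/3}$ gives $\cE_w(\rho)$ probability at most $C(\rho/\dist(w,\partial\Omega))^\omega$. His theorem also gives, uniformly in $\theta$ and small $\rho$,
\begin{equation}\label{zhan}
M^\alpha_\theta[\cE_0(\rho)]\le C\rho^\omega Y(\theta),\qquad Y\le CZ_\alpha .
\end{equation}
We fix $r_0=\min_jr_j/10$. In this section $|w|\le r_0$, and all estimates are uniform in $w$.

\subsection{Returns and second contacts}
Let $\cR_w(\rho',\rho'')$ be the event that one of the curves leaves $B(w,\rho'')$ between its first and last visits to $\overline{B(w,\rho')}$.

\begin{lemma}\label{return}
Let $\rho\le\rho'\le r\le r_0$, and let $X\ge0$ be a function of the four arms stopped on reaching $\overline{B(w,r)}$. Then
\begin{align*}
M[X;\cE_w(\rho)]&\le C(\rho/r)^\omega M[X;\cE_w(r)],\\
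M[X;\cE_w(\rho)\cap\cR_w(\rho',\rho'')]&\le C(\rho'/\rho'')(\rho/r)^\omega M[X;\cE_w(r)].
\end{align*}
\end{lemma}

\begin{proof}
The first bound is Zhan's estimate in the remaining domain.

Distinguishing $y\ge1/2$ from $y\le1/2$, we see that $(z_{12}z_{34})^{-5/4}+(z_{23}z_{14})^{-5/4}\le C(Z_1+Z_2)$. So in every domain the normalized $M$ is at most $C$ times the sum of the two laws of independent curves. Let $\rho_k=2^{-k}\rho'$ for $0\le k\le n$, where $\rho\le\rho_n<2\rho$. By \eqref{escape}, given the arms stopped at radius $\rho_k$, the event $\cR_w(\rho_k,\rho'')$ has probability at most $C\rho_k/\rho''$.

Now decompose according to the largest $k\le n$ for which $\cR_w(\rho_k,\rho'')$ occurs. If $k<n$, the exit from $B(w,\rho'')$ is seen on the arms stopped at radius $\rho_{k+1}$. We apply Zhan's estimate from $r$ to $\rho_k$ and, if $k<n$, from $\rho_{k+1}$ to $\rho$. The contribution of $k$ is then at most $C(\rho/r)^\omega(\rho_k/\rho'')M[X;\cE_w(r)]$, and we sum over $k$.
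\end{proof}

For small $\ee>0$ write $\bar\ee=10\ee\log(1/\ee)$.

\begin{lemma}\label{second}
Let $\mathcal S_w$ be the event that $\cE_z(2\bar\ee)$ occurs for some $z\in B(0,r_0)$ with $|z-w|\ge\ee^{3/5}$. Then $M[\cE_w(2\bar\ee)\cap\mathcal S_w]\le\ee^{\omega+0.09-o(1)}$.
\end{lemma}

\begin{proof}
It is enough to consider $d\le|z-w|\le2d$ for a dyadic $d\ge\ee^{3/5}/2$. We cover this annulus by $O(d^2/\bar\ee^2)$ discs $B$ of radius $3\bar\ee$, so that both curves meet one of them. Put $r=d\ee^{0.09}$. By Lemma~\ref{return} we may discard $\cR_w(r,d/2)$. Then each curve has an arm that reaches $B$ before it reaches $\overline{B(w,r)}$.

For a given $B$ and a given choice of two arms, this has mass at most $C\bar\ee^\omega$. Given these arms, stopped at $B$, the event $\cE_w(2\bar\ee)$ has probability at most $C(\bar\ee/r)^\omega$. The total is at most
\[
C\bar\ee^{\,\omega}(\bar\ee/d)^{11/12}\ee^{-0.09\omega}\le\ee^{\omega+0.1-o(1)}.\qedhere
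\]
\end{proof}

\subsection{A martingale of spin one}
We grow the four arms simultaneously towards $w$, each contributing a quarter of the growth of capacity seen from $w$, as in \cite{Ca,HL,FWY}. Time is fixed by requiring that the map $g_t$ from the remaining domain onto $\DD$ has $g_t(w)=0$ and $g_t'(w)=e^t$. Let $\theta(t)$ be the angles of the four tips, and let $T$ be the time at which two arms meet. Under $M^\alpha$,
\[
d\theta_j=\sqrt{\tfrac23}\,dB_j+\tfrac23\,\partial_j\log Z_\alpha\,dt+\tfrac14\sum_{k\ne j}\cot\frac{\theta_j-\theta_k}2\,dt .
\]
Replacing $Z_\alpha$ by $Y$ gives the law $Q$ of four-sided radial SLE, for which $T=\infty$ and
\begin{equation}\label{dyson}
d\theta_j=\sqrt{\tfrac23}\,dB_j+\tfrac12\sum_{k\ne j}\cot\frac{\theta_j-\theta_k}2\,dt .
\end{equation}
The functions $Z_\alpha$ and $Y$ solve the radial null-vector equations with constants $5/48$ and $-135/48$, whose difference is $\omega$. Hence $e^{\omega t}Y/Z_\alpha$ is the local martingale that turns $M^\alpha$ into $Q$. Let $X$ be a function of the arms at time $t$, and let $X'$ be a function of the image under $g_t$ of the unexplored parts. Then
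\begin{equation}\label{girsanov}
M^\alpha[XX';t<T]=c(w)e^{-\omega t}\,Q\left[X\,\frac{M^\alpha_{\theta(t)}[X']}{Y(\theta(t))}\right],
\end{equation}
where $c(w)$ is bounded and does not depend on $\alpha$.

Under $Q$ the mean angle $\bar\theta=\frac14\sum_j\theta_j$ is a Brownian motion of variance $1/6$ per unit time. It is independent of the relative angles $\vartheta=(\theta_j-\bar\theta)_j$. Since $\omega+1/12=3$, it follows that
\[
\Psi^\alpha_t=e^{3t}\,e^{i\bar\theta(t)}\,\frac{Y(\theta(t))}{Z_\alpha(\theta(t))}\,1_{\{t<T\}}
\]
is an $M^\alpha$-martingale, with $|\Psi^\alpha_t|\le Ce^{3t}$. For $X$ as above,
\begin{equation}\label{same}
M^1[X\Psi^1_t]=M^2[X\Psi^2_t]=c(w)e^{t/12}Q[Xe^{i\bar\theta(t)}].
\end{equation}

The relative angles mix quickly. They form a gradient diffusion in a bounded convex set, with potential $-\sum_{j<k}\log\sin\frac{\vartheta_k-\vartheta_j}2$, whose Hessian is at least the identity. Two copies driven by the same noise therefore approach each other at rate $e^{-t}$. One further unit of time of reflection coupling makes them equal, except with probability $O(e^{-t})$. Hence, for bounded $q$ with stationary mean $\bar q$,
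\begin{equation}\label{mix}
\big|Q[q(\vartheta(t))\mid\vartheta(t_0)]-\bar q\big|\le Ce^{-(t-t_0)}\|q\|_\infty .
\end{equation}

We need two geometric facts. First, $\cE_w(e^{-t}/4)$ implies $t<T$, by Koebe's theorem. Second, if $t<T$ and $e^{6-t}\le r_0$, then every arm has entered $B(w,e^{6-t})$ by time $t$. Indeed, the piece of one arm grown during $[t-6,t]$ has capacity at least $3/2$ on its own in the domain of time $t-6$. By Koebe's theorem, a piece avoiding $B(w,e^{6-t}/4)$ has capacity at most $\log4<3/2$.

Call $F=\chi\Phi$ \textbf{admissible} if $\chi$ is a function of two compact sets, with values in $[0,1]$, that is Lipschitz in the Hausdorff metric. Constants may depend on its Lipschitz norm. Let $\Phi^{w,r}$ be $\Phi$ computed from the four arms stopped at $\overline{B(w,r)}$, and set $U(w,r)=M[\Phi^{w,r};\cE_w(r)]$.

\begin{proposition}\label{V}
For admissible $F$ the limit $V^\alpha_w(F)=\lim_{t\to\infty}M^\alpha[F\Psi_t^\alpha]$ exists, and $V^1_w(\Phi)=V^2_w(\Phi)$. If $e^{6-t}\le r\le r_0$, then for every $K$, with constants independent of $s$,
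\begin{equation}\label{Vrate}
\big|V^\alpha_w(F)-M^\alpha[F\Psi^\alpha_t]\big|\le Csr^{-\omega}U(w,r)e^{-5t/12}+C_Ke^{-Kt}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F_t$ be $F$ computed from the parts of the curves explored by time $t$. On $\{t<T\}$, both $F$ and $F_t$ are at most $\Phi^{w,r}$. Outside $\cR_w(e^{6-t},e^{-t/2})$ the unexplored parts lie in $B(w,e^{-t/2})$. If each curve also has length at most $e^{-t/2}$ in this disc, then $|F-F_t|\le Cse^{-t/2}\Phi^{w,r}$. So for $\rho\le e^{6-t}$, Lemma~\ref{return} and \eqref{moments} give
\begin{equation}\label{Ft}
M^\alpha[|F-F_t|;\,t<T,\ \cE_w(\rho)]\le Cs(\rho/r)^\omega e^{-t/2}U(w,r)+C_Ke^{-Kt}.
\end{equation}
For $t\le t'\le t+1$ the martingale property gives
\[
M^\alpha[F(\Psi^\alpha_{t'}-\Psi^\alpha_t)]=M^\alpha[(F-F_t)(\Psi^\alpha_{t'}-\Psi^\alpha_t)].
\]
We apply \eqref{Ft} with $\rho=e^{6-t}$ and sum over unit intervals. Since $3-\omega-1/2=-5/12$, this proves \eqref{Vrate}. The same bound holds with $M^\alpha[F_t\Psi_t^\alpha]$ in place of $M^\alpha[F\Psi_t^\alpha]$. Since $\Phi_t$ does not depend on the pairing, \eqref{same} gives $V^1_w(\Phi)=V^2_w(\Phi)$.
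\end{proof}

We write $V^\alpha(F)=\int_{B(0,r_0)}V^\alpha_w(F)\,dA(w)$.

\subsection{Reconnection}
Let $K_\ee(\gamma,\gamma')=\min\{1,(3-\dist(\gamma,\gamma')/\ee)_+\}$. This is a smoothed indicator of intersection. We define the \textbf{force} on $\gamma$ at scale $\ee$ by
\[
O_\ee=-\frac1{2\pi\ee}\int_0^{2\pi}e^{i\phi}\,K_\ee(\gamma+\ee e^{i\phi},\gamma')\,d\phi .
\]
It vanishes unless $\ee<\dist(\gamma,\gamma')<4\ee$.

\begin{proposition}\label{contact}
There are numbers $k_\ee\in\C$, depending only on $\ee$, with the following property. Let $F=\chi\Phi$ be admissible. Suppose that, for some $\delta>0$, $\chi$ vanishes unless the intersection of the $\delta$-neighborhoods of $\gamma$ and $\gamma'$ lies in $B(0,r_0)$. Then, for fixed $s$ and as $\ee\to0$,
\[
\mu^\alpha[FO_\ee]=i^{\alpha-1}k_\ee V^\alpha(F)+o(1),\qquad \alpha=1,2.
\]
\end{proposition}

\begin{proof}
We first localize the force. Put
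\[
h(z)=\left(e^{-(\dist(z,\gamma)+\dist(z,\gamma'))/\ee}-\ee^{10}\right)_+,\qquad O(w)=O_\ee\,\frac{h(w)}{\int h\,dA}.
\]
If $\dist(\gamma,\gamma')\le5\ee$, then $\int h\,dA\ge c\ee^2$. Hence $|O(w)|\le C\ee^{-3}1_{\cE_w(\bar\ee)}$, and for small $\ee$
\[
\mu^\alpha[FO_\ee]=\int_{B(0,r_0)}M^\alpha[FO(w)]\,dA(w).
\]

Fix $w$, and define $t_0<t$ by $e^{-t_0}=\ee^{3/10}$ and $e^{-t}=\ee^{1/2}$. On $\{t<T\}$ the map $G=e^{-t}g_t$ satisfies $|G'-1|\le C\ee^{1/10}$ in $B(w,3\ee^{3/5})$. Let $\tilde O$ and $\tilde h$ be $O(0)$ and $h$, computed from the parts of $G(\gamma)$ and $G(\gamma')$ in $\overline{B(0,2\ee^{3/5})}$. We put $\tilde O=0$ if $t\ge T$ or if one of these parts is empty. Then $|\tilde O|\le C\ee^{-3}1_{\cE_w(2\bar\ee)}$.

Suppose that $F\ne0$, that $\mathcal S_w$ fails, and that $O(w)$ or $\tilde O$ is non-zero. Then the truncation has no effect, and $G$ changes every relevant difference of two points by a factor $1+O(\ee^{1/10})$. So $O_\ee$ changes by at most $C\ee^{-9/10}$, and
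\[
|h-\tilde h\circ G|\le C\ee^{1/10}\log(1/\ee)\,(h+\ee^{10}).
\]
It follows that $|O(w)-\tilde O|\le\ee^{-3+1/10-o(1)}$. By Lemma~\ref{second}, replacing $O(w)$ by $\tilde O$ changes $M^\alpha[FO(w)]$ by at most $\ee^{-1/12+0.09-o(1)}$. By \eqref{Ft}, then replacing $F$ by $F_{t_0}$ changes it by at most $\ee^{-1/12+3/20-o(1)}$. Both errors tend to zero, so \eqref{girsanov} gives
\begin{equation}\label{reduced}
M^\alpha[FO(w)]=c(w)e^{-\omega t}Q[F_{t_0}f_\alpha(\theta(t))]+o(1),\qquad f_\alpha(\theta)=\frac{M^\alpha_\theta[\tilde O]}{Y(\theta)} .
\end{equation}
Here $f_\alpha$ depends only on $\ee$, and $|f_\alpha|\le C\ee^{-3}(\bar\ee e^t)^\omega$ by \eqref{zhan}.

Now we use two symmetries. Rotating both curves by $\phi$ multiplies $\tilde O$ by $e^{i\phi}$. Hence $f_1(\theta)=e^{i\bar\theta}q(\vartheta)$ for some function $q$. Relabeling the marked points gives
\[
f_2(\theta_1,\theta_2,\theta_3,\theta_4)=f_1(\theta_2,\theta_3,\theta_4,\theta_1+2\pi).
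\]
This shift increases $\bar\theta$ by $\pi/2$, and it preserves \eqref{dyson} and the stationary law of $\vartheta$. Therefore $f_2(\theta)=ie^{i\bar\theta}q^*(\vartheta)$, where $q^*$ has the same supremum norm and the same stationary mean $\bar q$ as $q$.

Set $k_\ee=e^{-3t}\bar q$, and note that $|k_\ee|\le e^{-3t}\|q\|_\infty\le\ee^{-1/24-o(1)}$. We condition \eqref{reduced} on the arms at time $t_0$. By the independence of $\bar\theta$ and $\vartheta$, together with \eqref{mix} and \eqref{same},
\[
M^\alpha[FO(w)]=i^{\alpha-1}k_\ee M^\alpha[F_{t_0}\Psi^\alpha_{t_0}]+O\big(\ee^{-1/24+1/5-1/40-o(1)}\big)+o(1).
\]
Finally $M^\alpha[F_{t_0}\Psi^\alpha_{t_0}]=V^\alpha_w(F)+O(\ee^{1/8})$, by the proof of Proposition~\ref{V}. Integrating over $w$ completes the proof.
\end{proof}

\section{Taut Curves}\label{s:taut}

\subsection{One curve}
Call a simply connected domain \textbf{exposed} if it contains $\{\Re z>0\}$ and its complement is the union of a ray and a compact set containing $0$. In such a domain SLE runs from $0$, approached from the right, to $\infty$. Let $\sigma_R$ be the first time at which $\Re\gamma=R$. Expectations involving $\sigma_R$ are taken over $\{\sigma_R<\infty\}$. At time $\sigma_R$ the remaining domain is again exposed, after a translation. The \textbf{standard curve} is SLE in $\C\setminus(-\infty,0]$. We make two observations.

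\begin{enumerate}[(i)]
\item Suppose that a crosscut from $x$ to $x'$ meets $B(x,2r)$ only in a radius, and that the open half-disc bisected by this radius lies in the domain. Then $S\ge c$ at the midpoint of the radius. Indeed, with probability bounded below, Brownian motion from there steps to a prescribed side of the crosscut and goes around $x$ without meeting it again. It must then exit the domain on that side.
\item In an exposed domain, $H(z,\infty)\le H(z^*,\infty)$ whenever $z^*$ is the mirror image of $z$ in a line $\Re=t\ge0$ to the right of $z$. The maximum principle gives this for the Green function with pole far out on the positive axis, and we pass to the limit.
\end{enumerate}

\begin{lemma}\label{wall}
There are constants $C_0,C_1$ such that the following holds for every exposed $\Omega$. Let $\PP$ be SLE in $\Omega$, and let $\PP_z$ be SLE from $0$ to $z$ in $\Omega_z=\Omega\setminus(z+[0,\infty))$.
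\begin{enumerate}[(a)]
\item If $R\ge1$ and $\Re z=R+C_0$, then $d\PP/d\PP_z\le C$ on arcs $\gamma[0,\sigma_R]$ with $|\Im(\gamma(\sigma_R)-z)|\le1$.
\item If $z=1+C_0$, then $d\PP/d\PP_z\ge c$ on arcs $\gamma[0,\sigma_1]\subset B(0,C_1)$.
\item If $C_0\le\Re z\le C_0+1$ and $|\Im z|\le1$, then $\PP_z\{\gamma\subset B(0,C_1),\ L(\gamma)\le C_1\}\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=\gamma[0,\sigma_R]$ have tip $p$, and put $y=p+1$. By (i) and Harnack's inequality, $S(y)$ is bounded below in $\Omega\setminus\eta$, in $\Omega_z\setminus\eta$ and in $\Omega_z$. So \eqref{HS} and \eqref{RN} give
\[
\left(\frac{d\PP}{d\PP_z}\right)^{8/5}\asymp
\frac{H_{\Omega\setminus\eta}(y,p)}{H_{\Omega_z\setminus\eta}(y,p)}\cdot
\frac{H_{\Omega_z}(y,z)}{H_{\Omega_z\setminus\eta}(y,z)}\cdot
\frac{H_{\Omega_z}(y,0)}{H_\Omega(y,0)}\cdot
\frac{H_{\Omega\setminus\eta}(y,\infty)}{H_\Omega(y,\infty)}\cdot S_\Omega(y)^2 .
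\]
The first two factors are at least $1$, and the other three are at most $1$.

For (a) we bound the first two factors. The second is bounded because both domains lie between $\{\Re>R\}$ minus the new ray and $\C$ minus that ray. For the first, let $h=H_{\Omega\setminus\eta}(\cdot,p)$ and $k=H_{\Omega\setminus\eta}(\cdot,\infty)$. By \eqref{HS} and (i), $hk\le Ch(y)k(y)$ everywhere. By (ii) and Harnack's inequality, $k\ge ck(y)$ on the ray. Thus $h\le Ch(y)$ on the ray, with $C$ independent of $C_0$. Brownian motion from $y$ reaches the ray before leaving $\Omega\setminus\eta$ with probability $O(C_0^{-1/2})$. So the first factor is at most $2$ once $C_0$ is large, and we fix such a $C_0$.

For (c), let $\varrho=\dist(y,\{0,z\})$ for an arbitrary point $y$. To reach the boundary on the far side of the segment $[0,z]$, Brownian motion from $y$ must cross that segment. The Beurling estimate thus gives $S(y)^2\le C\dist(y,\partial\Omega_z)/\varrho$. So the mean length density is at most $C\varrho^{-2/3}$. Now (c) follows from \eqref{escape} and Markov's inequality.

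For (b) we bound the last three factors from below. The fifth is handled by (i) and Harnack's inequality. The third is at least $1/2$ at the point $1$, by the argument for (a), and Harnack's inequality applies again. For the fourth, let $k=H_\Omega(\cdot,\infty)$. By (ii), $k\le Ck(1)$ on $\eta$, and $k(x)\ge k(1)$ for real $x\ge1$. Hence $k(x)-H_{\Omega\setminus\eta}(x,\infty)\le Cx^{-1/2}k(x)$. We fix a large $x$ and use Harnack's inequality once more.
\end{proof}

Let $\ell^+_R$ be the length of $\gamma[0,\sigma_R]\cap\{\Re>0\}$. For the standard curve, define the decreasing function
\[
b(R)=\E\big[e^{-L(\gamma[0,\sigma_R])};\ \gamma[0,\sigma_R]\subset\{\Re\ge-C_1\}\big].
\]

\begin{corollary}\label{rough}
For $R\ge1$ we have $b(R)\ge e^{-CR}$, and $\E[e^{-\ell^+_R}]\le Ce^{-cR}$ in every exposed domain.
\end{corollary}

\begin{proof}
By Lemma~\ref{wall}(b) and (c), with probability at least $c$ the arc $\gamma[0,\sigma_1]$ lies in $B(0,C_1)$ and has length at most $C_1$. Iterating gives the first bound.

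Let $\Re y=1$, and consider the probability that $\gamma$ crosses $B(y,1/2)\setminus B(y,1/4)$ along an arc of length less than $\delta$. It tends to $0$ with $\delta$, uniformly in $\Omega$ and $y$. Indeed, if $S(y)$ is small, then $\gamma$ is unlikely to meet the disc. Otherwise we map to $\HH$ and use Koebe's theorem and the positivity of length on subarcs. Applying this to a bounded number of points $y$, we get $\PP\{\sigma_1<\infty,\ \ell_1^+\ge c\}\ge c$. Iterating gives the second bound.
\end{proof}

\begin{lemma}\label{step}
For large $R$ and every exposed domain,
\[
\E\big[e^{-\ell_R^+};\ \gamma[0,\sigma_R]\subset B(0,4R^2)\big]\le R^Cb(R).
\]
Moreover, $m=-\lim_{R\to\infty}R^{-1}\log b(R)$ exists and lies in $(0,\infty)$.
\end{lemma}

\begin{proof}
At the price of a factor $CR^2$ we may fix the unit interval that contains $\Im\gamma(\sigma_R)$. We pass to $\PP_z$ by Lemma~\ref{wall}(a), and complete the curve using Lemma~\ref{wall}(c). Then we reverse it and stop it when it reaches $\Re=1$. The resulting arc $\eta$ starts at $z$, lies in $B(0,5R^2)\cap\{\Re\le\Re z+C_1\}$, and has length at most $\ell_R^++C_1$.

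We compare $\eta$ with SLE from $z$ to $\infty$ in $\Omega^*=\C\setminus(z+[0,\infty))$, which is a rotated standard curve. Let $y$ lie at distance $1/4$ to the left of the tip of $\eta$. By \eqref{HS}, \eqref{RN} and (i), the density raised to the power $8/5$ is at most
\[
\frac{C\,H_{\Omega^*}(z,\infty)}{H_{\Omega_z}(y,z)\,H_{\Omega^*\setminus\eta}(y,\infty)} .
\]
Now $\Omega_z$ contains $\Omega^*\cap\{\Re>0\}$, and $\eta\subset\{\Re\ge1\}\cap B(0,5R^2)$. Harnack chains of length $O(\log R)$ show that the display is at most $R^C$. This proves the first claim.

Let $R/2\le R'\le2R$. By Corollary~\ref{rough}, used in the vertical directions, standard curves that reach $|\Im|=R'^2$ contribute at most $Ce^{-cR^2}$ to $b(R+R')$. This is negligible compared with $b(R)b(R')$. Conditioning at $\sigma_R$, we get $b(R+R')\le R^Cb(R)b(R')$. The limit therefore exists by the theorem of de Bruijn and Erd\H os \cite{dBE}: if $a_{n+n'}\le a_n+a_{n'}+C\log(n+n')$ for $n/2\le n'\le2n$, then $a_n/n$ converges. Corollary~\ref{rough} gives $0<m<\infty$.
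\end{proof}

We now return to macroscopic scale. A quantity $X(s)\ge0$ has \textbf{cost at least $A$} if $X(s)\le e^{-(A-o(1))\lambda}$ as $s\to\infty$. Take the standard curve, a unit vector $e$ with $\Re e\ge0$, and levels $0=t_0<\dots<t_n$. Consider the arc between the first passages of $\ip ze$ at $t_{k-1}$ and at $t_k$, and let $\ell_k$ be the length of its part in $\{\ip ze>t_{k-1}\}$. Let $f_1,\dots,f_n>0$. By scaling, the Markov property and Lemma~\ref{step}, on curves that stay in a fixed disc up to the last passage,
\begin{equation}\label{layers}
\E\Big[\exp\Big(-s\sum_kf_k\ell_k\Big)\Big]\quad\text{has cost at least}\quad m\sum_kf_k^{3/4}(t_k-t_{k-1}).
\end{equation}

\begin{lemma}\label{straight}
Given $K,\delta>0$ there is $c>0$ such that, for the standard curve and $0<t\le K$,
\[
\E\big[e^{-sL(\gamma[0,\sigma_t])};\ \gamma[0,\sigma_t]\subset B(0,K),\ \gamma[0,\sigma_t]\not\subset\{|\Im|<\delta\}\big]
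\]
has cost at least $mt+c$.
\end{lemma}

\begin{proof}
Take $e=1$ and a fine partition of $[0,t]$. Suppose first that, between $\sigma_{t_{k-1}}$ and $\sigma_{t_k}$, the curve visits a point $z$ with $\Re z\ge t_{k-1}$ and $|\Im z|\ge\delta/2$. Then $\ip z{e'}\ge t_k+c_1$ for one of finitely many unit vectors $e'$ with $\Re e'\ge0$, where $c_1=c_1(K,\delta)>0$. We use Lemma~\ref{step} in direction $e'$ before $\sigma_{t_k}$, and in direction $1$ afterwards. This gives cost at least $m(t+c_1)$.

Otherwise the total length is at least $\sum_k\ell_k+\ell^*$, where $\ell^*$ is the length in $\{|\Im|>\delta/2\}$. For $A\ge1$, the curves with $s\ell^*\ge\lambda/A$ have cost at least $mt+1/A$ by \eqref{layers}. The remaining curves have probability at most $Ce^{\lambda-cA^{3/4}\delta\lambda}$, by Corollary~\ref{rough} applied vertically with $As$ in place of $s$. We take $A$ large.
\end{proof}

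\begin{lemma}\label{lower}
Let $\Gamma$ be a smooth simple arc in $D$ from $x_1$ to $x_2$ which near its ends continues the needles in straight lines. For every neighborhood $\mathcal U$ of $\Gamma$,
\[
\mu_{12}[e^{-sL(\gamma)};\gamma\subset\mathcal U]\ge e^{-(m|\Gamma|+o(1))\lambda},
\]
where $|\Gamma|$ is the Euclidean length.
\end{lemma}

\begin{proof}
Let $t=|\Gamma|$ and $\delta>0$. By Corollary~\ref{rough} and Lemma~\ref{straight}, curves that leave $\{|\Im|<\delta\lambda\}$ are negligible in $b(\lambda t)$. We choose the best unit interval for the endpoint, apply Lemma~\ref{wall}(a) and (c), and rescale. This gives a point $z$ with $|z-t|\le2\delta$ such that, for SLE from $0$ to $z$ in $\Omega_z=\C\setminus((-\infty,0]\cup(z+[0,\infty)))$,
\[
\E\big[e^{-sL(\gamma)};\ \gamma\text{ stays within }3\delta\text{ of }[0,t]\big]\ge e^{-(mt+o(1))\lambda}.
\]

It remains to bend the segment onto $\Gamma$. Choose conformal maps $\psi_z:\Omega_z\to\HH$, continuous in $z$, and $\psi:D\to\HH$ that send the marked tips to $-1$ and $1$. Read through $\psi_t$ and $\psi$ and extended by reflection, the arclength parametrization of $\Gamma$ becomes a smooth embedding of the unit circle. Approximate it in $C^1$ by a Laurent polynomial $P$ with real coefficients that fixes $\pm1$. Then $P$ is univalent near the circle.

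Let $\varphi=\psi^{-1}\circ P\circ\psi_z$. The simple zeros of $(\psi^{-1})'$ and $(\psi_z^{-1})'$ at $\pm1$ cancel in $\varphi'$. So, given $\beta>0$, we can choose first $P$ and then $\delta$ so that $\varphi$ maps the $4\delta$-neighborhood of $[0,t]$ in $\Omega_z$ conformally into $D\cap\mathcal U$, with $|\varphi'|\le1+\beta$. By restriction and the covariance of length, the quantity in the lemma is at least $e^{-((1+\beta)mt+o(1))\lambda}$.
\end{proof}

\subsection{Two curves}
Let $\E_j$ refer to SLE from $x_j$ to $\infty$ in $\C\setminus N_j$. It is a copy of the standard curve.

\begin{lemma}\label{decouple}
For $j=1,2$, let $\eta_j$ be the arm of $\gamma$ from $x_j$ up to a stopping time. Let $\Pi_j\supset N_j$ be closed and convex, and let $X_j(\eta_j)\ge0$ vanish unless $\eta_j\subset\Pi_j\cap\DD$. Let $A$ be closed, connected, unbounded, and at distance at least $2r$ from each $\Pi_j$. Then
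\[
\mu_{12}[X_1X_2;\gamma\cap A\ne\emptyset]\le C(r)\,\E_1[X_1]\,\E_2[X_2].
\]
The same holds with one arm, and all conditions on it, omitted.
\end{lemma}

\begin{proof}
Let $p_j$ be the tips. Write $H$ for the kernel of $D\setminus(\eta_1\cup\eta_2)$ and $H_j$ for that of $\C\setminus(N_j\cup\eta_j)$. By reversibility and two applications of \eqref{RN}, the density of $(\eta_1,\eta_2)$ with respect to the product law is a constant times
\[
\big(H(p_1,p_2)\big/H_1(p_1,\infty)H_2(p_2,\infty)\big)^{5/8}.
\]
By restriction, the rest of the curve meets $A$ with probability $1-(1-q)^{5/8}\le q^{5/8}$, where $q$ is the corresponding probability for the Brownian excursion.

Let $J_j$ be the mass of Brownian paths in $\C\setminus(N_j\cup\eta_j)$ that go from $p_j$ to distance $r$ from $\Pi_j$. Cut an excursion that meets $A$ when it first reaches distance $r$ from $\Pi_1$, and when it is last at distance $r$ from $\Pi_2$. The Green function of $\DD$ is bounded at distance $r$ from its pole, so $qH(p_1,p_2)\le C(r)J_1J_2$. Also $H_j(p_j,\infty)\ge cJ_j$, because (ii) gives $H_j(z,\infty)\ge c(r)$ at points $z$ at distance $r$ from $\Pi_j$ after a Harnack chain along the outward normal. The bound follows.

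If the first arm is omitted, we cut only once. We do so at distance $r/2$ or $3r/2$ from $\Pi_2$, whichever keeps the cut at distance at least $r/2$ from $x_1$.
\end{proof}

We describe the cutoff for $\alpha=1$. The case $\alpha=2$ is the same after relabeling and rotating, with $u$ replaced by $\pi-u$. Let $\nu_1,\nu_2$ be the outer unit normals of the sector spanned by $e_1$ and $e_2$, and put
\[
W(\delta)=\{z:\max_j\ip z{\nu_j}\le\delta\}.
\]
Fix $\delta$ so small that $W(3\delta)\cap(-W(3\delta))\subset B(0,r_0)$. Choose a Lipschitz $\chi_1$ with values in $[0,1]$ that equals $1$ if $\gamma\cup(-\gamma')\subset W(\delta)$ and vanishes unless $\gamma\cup(-\gamma')\subset W(2\delta)$. Then $F_\alpha=\chi_\alpha\Phi$ satisfies the hypotheses of Proposition~\ref{contact}.

\begin{proposition}\label{taut}
The following statements hold for $\alpha=1,2$.
\begin{enumerate}[(a)]
\item $I_\alpha=e^{-(m\Lambda+o(1))\lambda}$.
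\item For $r\le r_0$, the quantity $\sup_{|w|\le r_0}U(w,r)$ has cost at least $m(\Lambda-12r)$.
\item For some $r_*>0$, the quantity $\mu^\alpha[(1-\chi_\alpha)\Phi;\dist(\gamma,\gamma')\le r_*]$ has cost greater than $m\Lambda$.
\item Let $\Gamma$ be the union of the segments from $0$ to the endpoints of $\gamma$. If $f$ is bounded, measurable, and continuous at the points of $\Gamma$, then
\[
\frac s{\lambda I_\alpha}\,\mu^\alpha\Big[F_\alpha\int f\,d\ell_\gamma;\ \gamma\cap\gamma'\ne\emptyset\Big]\longrightarrow\frac{3m}4\int_\Gamma f\,|dz|.
\]
The same holds for $\gamma'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose arcs as in Lemma~\ref{lower} for the two pairs of points, crossing transversally and of total length close to $\Lambda$. Curves in thin neighborhoods of these arcs must meet. This gives the lower bound in (a).

For (b), stop the $j$th arm when $\ip{z-w}{e_j}=3r$. It then lies in a half-plane $\Pi_j$. We apply Lemma~\ref{decouple} to each curve, with $A$ the intersection of the two half-planes $\{\ip{z-w}{e_j}\le r\}$, and then \eqref{layers}. The four arms advance by $\Lambda-12r$ in total.

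Next we show that contacts away from the origin are negligible. More precisely, for every $r>0$ there is $r'>0$ such that
\begin{equation}\label{far}
\mu^\alpha[\Phi;\ \dist(\gamma,\gamma')\le r',\ \cE_0(r)\text{ fails}]\quad\text{has cost greater than }m\Lambda.
\end{equation}
The event implies $\cE_w(2r')$ for one of finitely many $w$ with $r/2\le|w|\le1$. If $\ip{x_j-w}{e_j}>6r'$, stop the $j$th arm when it has advanced by $|w-x_j|-6r'$ in the direction of $w-x_j$. Omit the other arms, and argue as for (b). Let $d$ be the distance from $w$ to the line through $x_1$ and $x_3$. Whether or not one of them is omitted, arms $1$ and $3$ together advance by at least $((r_1+r_3-6r')^2+d^2)^{1/2}-12r'$. The analogous bound holds for arms $2$ and $4$. Since $w$ is at distance at least $cr$ from one of the diagonals, \eqref{far} follows for small $r'$. Together with (b), it gives the upper bound in (a).

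On $\cE_0(r)$, let $\eta_j$ be the arms used for (b) with $w=0$. Let $\mathcal G$ be the part of $\cE_0(r)$ on which each $\eta_j$ stays within $\delta'$ of the line $\mathbb Re_j$. By Lemmas~\ref{straight} and~\ref{decouple}, $\mu^\alpha[\Phi;\cE_0(r)\setminus\mathcal G]$ has cost at least $m(\Lambda-12r)+c(\delta')$. This exceeds $m\Lambda$ when $r$ is small.

For (c), let $\alpha=1$ and $\delta'=\delta/8$. On $\mathcal G$ we have $\eta_1,\eta_2\subset W(\delta/8)$. Suppose that $\gamma$ leaves $W(\delta)$, so that it meets $A=\{\ip z{\nu_j}\ge\delta\}$ for some $j$. Prolong $\eta_1$ until it reaches $\partial W(\delta/2)$, and apply Lemma~\ref{decouple} with $\Pi_1=\Pi_2=W(\delta/2)$. The prolongation makes the first crossing of one of the strips $\{\delta/4<\ip z{\nu_k}<\delta/2\}$. By Corollary~\ref{rough} this adds a positive cost that does not depend on $r$. The curve $\gamma'$ is treated in the same way. Taking $r$ small and using \eqref{far} proves (c).

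For (d), normalize $\Phi\,\mu^\alpha$ on intersecting pairs to a probability measure. By (a), events of cost greater than $m\Lambda$ have exponentially small probability, and $s(L(\gamma)+L(\gamma'))/\lambda$ is uniformly integrable. We may therefore work on $\mathcal G\cap\{\chi_\alpha=1\}$. Divide the advance of each arm into $\lceil1/\delta'\rceil$ equal layers, with lengths $\ell_k$ as in \eqref{layers}.

Apply Lemma~\ref{decouple} and \eqref{layers} with $f_k=1\pm\beta$ on one layer and $f_k=1$ on the others. For $\delta''>0$, the exponential Chebyshev inequality shows that the event
\[
\big|s\ell_k/\lambda-\tfrac34m(t_k-t_{k-1})\big|\ge\delta''
\]
has cost at least $m(\Lambda-12r)+\beta\delta''-C\beta^2$. The event that the length not counted in any $\ell_k$ exceeds $\delta''\lambda/s$ has cost at least $m(\Lambda-12r)+\delta''$. Both costs exceed $m\Lambda$ if we choose first $\beta$ and then $r$ small. On $\mathcal G$, the set measured by $\ell_k$ lies within $\delta'$ of the corresponding piece of $[x_j,0]$. Letting $\delta''\to0$ and then $\delta'\to0$ proves (d).
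\end{proof}

\section{Balance of Forces}

Put
\[
n_1=e_1+e_2=2\cos(u/2),\qquad n_2=e_2+e_3=2i\sin(u/2).
\]
The next proposition says that the contact force is balanced by a tension $m\lambda$ along each arm.

\begin{proposition}\label{ward}
For $\alpha=1,2$, as $s\to\infty$,
\[
\limsup_{\ee\to0}\Big|\mu^\alpha[F_\alpha O_\ee]-\tfrac12m\lambda I_\alpha n_\alpha\Big|=o(\lambda I_\alpha).
\]
\end{proposition}

\begin{proof}
Let $\alpha=1$. For $a\in\C$ we construct conformal deformations of the two curves that fix their endpoints and, near $0$, translate one curve relative to the other by $a$.

Map $D$ onto $\HH$ so that the four tips and the eight corners have finite images. Take the Cauchy integral, along the image of the segment $[-2ir_0,2ir_0]$, of the push-forward of the constant vector field $a$. Add its Schwarz reflection, so that the result is real on $\mathbb R$. Then subtract a real rational function so that the result vanishes at the twelve special points. We take this function bounded at $\infty$, with poles only at the image of $2ir_0$ and its conjugate. Pulling back gives a holomorphic vector field on $D\setminus[-2ir_0,2ir_0]$ that is tangent to $\partial D$ and depends real-linearly on $a$.

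Continue this field across the segment from the right to get $v$ on $D\cap W(3\delta)$, and from the left to get $\tilde v$ on $D\cap(-W(3\delta))$. With the appropriate orientation of the integral,
\[
v-\tilde v=a\ \text{ in }B(0,r_0),\qquad v(x_1)=v(x_2)=\tilde v(x_3)=\tilde v(x_4)=0 .
\]
The fields extend analytically across the sides and the corners. Near a tip they equal $z-x_j$ times an analytic function of $\sqrt{z-x_j}$. So $v'$ and $\tilde v'$ are continuous up to the boundary, and they are $O(|a|)$.

Let $|a|=\ee$, and let $\varphi$ and $\tilde\varphi$ be the time-one flows of $v$ and $\tilde v$. For $z,z'\in B(0,r_0)$ with $|z-z'|\le C\ee$ we have $\varphi(z)-\tilde\varphi(z')=z+a-z'+O(\ee^2)$. Hence, on the support of $F_1$,
\[
|K_\ee(\gamma+a,\gamma')-K_\ee(\varphi\gamma,\tilde\varphi\gamma')|\le C\ee\,1_{\{0<\dist(\gamma,\gamma')\le C\ee\}} .
\]
By restriction, $(\varphi,\tilde\varphi)$ preserves $\mu^1$ on such pairs, up to a constant factor $1+O(\ee)$. For fixed $s$ we obtain
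\[
\mu^1[F_1K_\ee(\gamma+a,\gamma')]=(1+O(\ee))\,\mu^1[F_1(\varphi^{-1}\gamma,\tilde\varphi^{-1}\gamma')K_\ee(\gamma,\gamma')]+o(\ee).
\]
The deformation changes $\chi_1$ by $O(\ee)$. It multiplies $\ell_\gamma$ by $1-\frac43\Re v'+o(\ee)$, and similarly for $\ell_{\gamma'}$. Also $K_\ee$ decreases to the indicator of $\{\gamma\cap\gamma'\ne\emptyset\}$. By dominated convergence, the last display equals
\[
\mu^1[F_1K_\ee]+\frac{4s}3\Re\mu^1\Big[F_1\Big(\int v'\,d\ell_\gamma+\int\tilde v'\,d\ell_{\gamma'}\Big);\ \gamma\cap\gamma'\ne\emptyset\Big]+O(\ee I_1)+o(\ee).
\]
The constant in $O(\ee I_1)$ does not depend on $s$.

The second term is real-linear in $a$, and Proposition~\ref{taut}(d) evaluates it as $s\to\infty$. For $j=1,2$ we have $\int_{[0,x_j]}v'\,|dz|=-\bar e_jv(0)$, and similarly for $\tilde v$ and $j=3,4$. So the second term is
\[
-m\lambda I_1\Re\big(\bar n_1(v(0)-\tilde v(0))\big)+\ee\,o(\lambda I_1)=-m\lambda I_1\ip a{n_1}+\ee\,o(\lambda I_1).
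\]
Now put $a=\ee e^{i\phi}$, multiply by $-e^{i\phi}/\ee$, and average over $\phi$. The first term drops out, and the average of $e^{i\phi}\ip{e^{i\phi}}{n_1}$ is $n_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is Proposition~\ref{taut}(a).

We begin by showing that $k_\ee$ is bounded. Fix one large $s$. By Proposition~\ref{ward}, $|\mu^1[F_1O_\ee]|$ stays bounded away from $0$ and $\infty$ as $\ee\to0$. Proposition~\ref{contact} then forces $V^1(F_1)\ne0$ and $\limsup_{\ee\to0}|k_\ee|<\infty$. Recall that $k_\ee$ does not depend on $s$.

Next we remove the cutoffs. Apply \eqref{Vrate} to $F=(1-\chi_\alpha)\Phi$ with $t=\beta\lambda$. On $\{t<T\}$ the curves are within $2e^{6-t}$ of each other. So for large $s$,
\[
|V^\alpha(F)|\le Ce^{3\beta\lambda}\mu^\alpha[F;\dist(\gamma,\gamma')\le r_*]+Csr^{-\omega}e^{-5\beta\lambda/12}\sup_wU(w,r)+C_Ke^{-K\beta\lambda}.
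\]
Choose $\beta$ small, then $r$ small, then $K$ large. By Proposition~\ref{taut}(b) and (c), each term has cost greater than $m\Lambda$. Since $V^1(\Phi)=V^2(\Phi)$, it follows that $V^1(F_1)-V^2(F_2)=o(I_1)$.

Proposition~\ref{contact} now gives
\[
\limsup_{\ee\to0}\big|\mu^2[F_2O_\ee]-i\,\mu^1[F_1O_\ee]\big|=o(I_1).
\]
By Proposition~\ref{ward}, this means that $I_2n_2-iI_1n_1=o(I_1+I_2)$, that is,
\[
I_2\sin(u/2)-I_1\cos(u/2)=o(I_1+I_2).
\]
Hence $I_1/I_2\to\tan(u/2)$.
\end{proof}

\end{document}
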